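\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[centering,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ha}[1]{\left\langle#1\right\rangle}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ub}[1]{\underline{\boldsymbol{#1}}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Mc}{\mathcal M}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
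\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The matrix coefficient theorem for Ruijsenaars wavefunctions]
{A direct proof of the matrix coefficient theorem for Ruijsenaars wavefunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco, Kedem, Khoroshkin, Schrader and Shapiro proved that the matrix coefficients of $S\in SL(2,\Z)$ between $GL(2)$ Whittaker functions are the Halln\"as--Ruijsenaars functions, and that they form the kernel of a unitary transform diagonalizing the Macdonald operators. We give a short proof of this theorem, for all values of its parameters and with an explicit domain of essential self-adjointness. It uses one-variable Fourier analysis and standard properties of the quantum dilogarithm. Neither cluster varieties nor the Plancherel theorem for the Toda chain are needed.
\end{abstract}

\maketitle

\section{Introduction}

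The purpose of this note is to give a short proof of the main theorem of~\cite{DKKSS}, which describes the eigenfunctions of the two-particle hyperbolic Ruijsenaars system in terms of the modular group.

Let us recall the statement. Quantum Teichm\"uller theory on the punctured torus attaches to the order 4 element $S\in SL(2,\Z)$ an explicit unitary operator $I_S$ on $L^2(\R^2)$, which depends on $b>0$ and $\tau\in\R$. Let $\Psi_{\bs\la}$ be the Whittaker functions of the $q$-difference open Toda chain, and put
\begin{equation}
\label{eq:mc}
\Phi^\tau_{\bs\mu}(\bs\la)=\ha{\Psi_{\bs\la},I_S\Psi_{\bs\mu}}.
\end{equation}
By Theorem~5.2 and Proposition~5.4 of~\cite{DKKSS}, this is the Halln\"as--Ruijsenaars function of~\cite{HR14} up to an explicit phase. It is a joint eigenfunction of the Macdonald operators, these operators are essentially self-adjoint for the Sklyanin measure, and the transform with kernel~\eqref{eq:mc} is unitary. We prove all of these assertions in Theorem~\ref{thm:main}.

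The original argument transports the spectral theory of the Toda chain along $I_S$. It draws on the representation theory of quantum cluster varieties~\cite{FG09}, on the orthogonality and completeness of the Whittaker functions~\cite{Kas01,SS18}, on their bispectrality, and on the essential self-adjointness of the Toda Hamiltonians. Other routes to unitarity have appeared since. Belousov and Khoroshkin~\cite{BK24} prove it for any number of particles, using the duality, the delta sequence and the coupling reflection symmetry obtained from Baxter operators in~\cite{BDKK}. Groenevelt and Ledoux~\cite{GL26} treat Ruijsenaars' hypergeometric function with four couplings, building on its analytic theory and parameter symmetries. The unitarity of the torus modular kernel is also studied through Liouville field theory in~\cite[Appendix~C]{BGKRX}. These works have a wider scope than ours, and each rests on a substantial earlier theory.

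Our proof takes as input only the basic properties of the quantum dilogarithm and two standard Fourier integrals, all listed in the appendix. After the center of mass is removed, the Halln\"as--Ruijsenaars function is the Fourier transform of a product $K(x+\mu)K(x-\mu)$, where $K$ is a ratio of two dilogarithms. The functional equation for $K$ gives the eigenvalue equation. Two residues show that at infinity the eigenfunction transform is the ordinary Fourier transform. A wave packet can be moved to infinity without changing its norm, so the transform is an isometry. Finally, the convolution theorem shows that the kernel is Hermitian, so the isometry is its own inverse. The same convolution identity evaluates~\eqref{eq:mc}.

Several of these ideas have known sources. Deducing isometry from a symmetric difference operator and plane wave asymptotics, and completeness from duality, is Ruijsenaars' method for real couplings~\cite{Rui03}. He also obtained the duality, and related two presentations of the Toda eigenfunction, by the Plancherel formula~\cite[Sections~3 and~5]{Rui11}. For two-particle asymptotics computed by residues see~\cite{BDKK23}. The Dehn twist eigenvalue, which we reprove, is due to Kashaev~\cite{Kas01}. Our evaluation of~\eqref{eq:mc} follows the outline in~\cite{DKKSS}, with the Saalsch\"utz integral replaced by the convolution identity; an equivalent formula appears in~\cite{TV15}. What we add is a form of the argument that runs directly on the integral representation, needs no prior theory of either integrable system, and covers all $b>0$ at once. The last point rests on the half-line recursion in Proposition~\ref{prop:eigen} and on the domain in Definition~\ref{def:domain}.

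\section{The Ruijsenaars system and the open Toda chain}

In this section we fix notation and define the objects in~\eqref{eq:mc}. Throughout, $b>0$, $\tau\in\R$, and
$$
Q=b+b^{-1},\qquad c_b=\frac{iQ}2,\qquad \tau_\pm=\frac{c_b}2\pm\tau .
$$
For a vector $\bs x=(x_1,x_2)$ we write $\ub x=x_1+x_2$ and $x=(x_1-x_2)/2$, so that $d\bs x=d\ub x\,dx$. The quantum dilogarithm $\varphi$, its symmetric form $s$, the even function
$$
K_a(x)=s(a+x)s(a-x),
$$
and the phases $\rho,\zeta,\zeta_s$ are described in Appendix~\ref{sec:qdl}.

\subsection{Ruijsenaars system}
Set $w(\la)=4\sh(2\pi b\la)\sh(2\pi b^{-1}\la)$ and $\Hc=L^2(\R_{>0},w(\la)d\la)$. The Sklyanin measure\footnote{The factors of $\pi$ in $w$ are missing from the formula printed in~\cite{DKKSS}.} is $m(\bs\la)d\bs\la=\frac12w(\la)d\bs\la$, and hence
$$
L^2_{\mathrm{sym}}(\R^2,m(\bs\la)d\bs\la)=L^2(\R,d\ub\la)\otimes\Hc .
$$
With $\Lambda_j=e^{2\pi b\la_j}$, $t=e^{2\pi b\tau_+}$, and $T_j$ the shift $\la_j\mapsto\la_j+ib$, the Macdonald operators are
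$$
M_1^\tau=\frac{t\Lambda_1-t^{-1}\Lambda_2}{\Lambda_1-\Lambda_2}T_1+\frac{t\Lambda_2-t^{-1}\Lambda_1}{\Lambda_2-\Lambda_1}T_2,
\qquad M_2^\tau=T_1T_2 .
$$
If $T$ denotes the shift $\ub\la\mapsto\ub\la+ib$, then $M_1^\tau=T\otimes M$ and $M_2^\tau=T^2\otimes1$, where
$$
M=\frac{1}{\sh(2\pi b\la)}(D_++D_-),\qquad
D_\pm u(\la)=\sh\big(2\pi b(\la\pm\tau_+)\big)\,u(\la\pm ib/2).
$$
Writing $\check u(\la)=u(-\la)$, we have
\begin{equation}
\label{eq:reflect}
(D_\pm\check u)(\la)=-(D_\mp u)(-\la).
\end{equation}

The Halln\"as--Ruijsenaars function is
$$
\mathrm P^\tau_{\bs\mu}(\bs\la)=\varphi(2\tau)e^{-\pi i\ub\la\,\ub\mu}\int_\R e^{-4\pi ix(\la+\tau_-)}
\frac{\varphi(x+\mu+\tau_-)\varphi(x-\mu+\tau_-)}{\varphi(x+\mu-\tau_-)\varphi(x-\mu-\tau_-)}\,dx .
$$
By~\eqref{eq:sK} it equals $\rho e^{2\pi i\tau^2}e^{-\pi i\ub\la\,\ub\mu}F^\tau_\mu(\la)$, where
\begin{equation}
\label{eq:F}
F^\tau_\mu(\la)=\int_\R e^{-4\pi i\la x}G(x)\,dx,\qquad
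G(x)=s(2\tau)K_{\tau_-}(x+\mu)K_{\tau_-}(x-\mu).
\end{equation}
We always take $\mu$ real, and often write $F_\mu$ for $F^\tau_\mu$. By~\eqref{eq:K-asymp} we have $G(x)=O(e^{-\pi Q|x|})$ on $\R$, so $F_\mu(\la)$ is holomorphic for $|\Im\la|<Q/4$. It is even in $\la$ and in $\mu$.

\subsection{Whittaker functions and the operator $I_S$}
The Whittaker function is defined by
\begin{equation}
\label{eq:GG}
\Psi_{\bs\la}(\bs x)=e^{\pi i\ub\la\,\ub x}\psi_\la(x),\qquad
\psi_\la(x)=\zeta^{-1}\int_\R\frac{e^{4\pi i\la r}\,dr}{\varphi(r-x-c_b/2)\,\varphi(-r-x-c_b/2)} .
\end{equation}
This is the Gauss--Givental integral of~\cite{DKKSS}, with the variable of integration shifted by $(\ub x+c_b)/2$. For real $y$ we have $|\varphi(y-c_b/2)|^{-1}\le C\min(1,e^{-\pi Qy/2})$. Hence for real $\la$ the function $\psi_\la$ grows at most linearly at $+\infty$ and decays exponentially at $-\infty$.

Let $p_j=\frac1{2\pi i}\frac{\partial}{\partial x_j}$ and $Y=p_1-p_2+x_1-x_2$. Up to phases, the two Dehn twists of the torus act on $L^2(\R^2)$ by
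$$
\sigma_+=e^{\pi i(p_1^2+p_2^2)}\varphi(x_2-x_1),\qquad
\sigma_-=\varphi(Y)^{-1}e^{-\pi i(x_1^2+x_2^2)}e^{2\pi i\tau(x_1-x_2)},
$$
and $S$ acts by $\sigma_+^{-1}\sigma_-\sigma_+^{-1}$. Since $e^{-\pi i(p_1^2+p_2^2)}Y=(x_1-x_2)e^{-\pi i(p_1^2+p_2^2)}$, the two dilogarithms in $\sigma_+^{-1}\sigma_-$ combine into $\rho^{-2}e^{-\pi i(x_1-x_2)^2}$. The operator $e^{-\pi i(p_1^2+p_2^2)}$ has kernel $-ie^{\pi i|\bs x-\bs y|^2}$. Therefore
\begin{equation}
\label{eq:IS}
I_S:=i\rho^2\zeta_s\,\sigma_+^{-1}\sigma_-\sigma_+^{-1}
=\zeta_s\,e^{2\pi ix_1x_2}\,\Fc\,e^{2\pi i\tau(x_1-x_2)}\,\sigma_+^{-1},
\end{equation}
where $\Fc$ is the Fourier transform with kernel $e^{-2\pi i\bs x\cdot\bs y}$. We have chosen the phase used in the computations of~\cite[Section~5]{DKKSS}; any other choice multiplies $\Phi$ by a constant of modulus one.

All derivatives of $\varphi$ are polynomially bounded on $\R$, so $\sigma_+$ and $I_S$ act on tempered distributions. The pairing~\eqref{eq:mc} means the limit as $N\to\infty$ of the value of $I_S\Psi_{\bs\mu}$ on the test function $\chi(\bs x/N)\overline{\Psi_{\bs\la}(\bs x)}$, where $\chi\in C_c^\infty(\R^2)$ equals $1$ near the origin.

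\subsection{Strategy}
In Section~\ref{sec:transform} we show that $F_\mu(\la)$ is the kernel of a unitary operator on $\Hc$ which diagonalizes $M$. Whittaker functions play no part in this. In Section~\ref{sec:mc} we evaluate~\eqref{eq:mc}, independently of Section~\ref{sec:transform}, and then obtain the theorem by restoring the center of mass.

\section{The reduced eigenfunction transform}
\label{sec:transform}

In this section we diagonalize the operator $M$. We write $E(\mu)=2\ch(2\pi b\mu)$.

\subsection{Properties of the kernel}

\begin{prop}
\label{prop:dual}
For real $\la$ and $\mu$ we have $F^\tau_\mu(\la)=F^{-\tau}_\la(\mu)=\overline{F^\tau_\la(\mu)}$.
\end{prop}

\begin{proof}
The first equality is~\eqref{eq:conv} with $a_1=a_2=\tau_-$. The second holds because $\overline{s(2\tau)}=s(-2\tau)$ and $\overline{K_{\tau_-}}=K_{\tau_+}$ on $\R$.
\end{proof}

\begin{prop}
\label{prop:eigen}
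The function $F_\mu$ extends meromorphically to the plane, with poles only on the lines $\Re\la=\pm\tau$, and satisfies
$$
MF_\mu=E(\mu)F_\mu .
$$
In the strip $|\Im\la|<Q/4$, both $F_\mu$ and $D_+F_\mu$ are holomorphic in $\la$ and jointly continuous in $(\la,\mu)$.
\end{prop}

\begin{proof}
Write $F_\mu=J+\check J$, where $J(\la)=\int_0^\infty e^{-4\pi i\la x}G(x)\,dx$ is holomorphic in the half-plane $\Im\la<Q/4$. Put
$$
a=\tau_--\frac{ib}2=\frac{i}{2b}-\tau_+,\qquad \widetilde G(x)=s(2\tau)K_a(x+\mu)K_a(x-\mu).
$$
The function $\widetilde G$ is even, and in the strip $|\Im x|\le b/2$ it is holomorphic and of at most exponential growth. By~\eqref{eq:func} we have $K_a(x\pm ib/2)=2\ch(\pi b(x\mp a))K_{\tau_-}(x)$, whence
$$
\widetilde G(x\pm ib/2)=\big(E(\mu)-2\ch(2\pi b(x\pm\tau_+))\big)G(x).
$$
So for $\Im\la\ll0$, the integral of $e^{-4\pi i\la x}\widetilde G(x)$ over the ray $\pm ib/2+\R_{>0}$ equals
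$$
e^{\pm2\pi b\la}\Big(E(\mu)J(\la)-e^{\pm2\pi b\tau_+}J(\la+ib/2)-e^{\mp2\pi b\tau_+}J(\la-ib/2)\Big).
$$
Subtracting these two integrals and applying Cauchy's theorem, we get
\begin{equation}
\label{eq:rec}
\big(D_++D_--E(\mu)\sh(2\pi b\la)\big)J=R,\qquad
R(\la)=\frac12\int_{-ib/2}^{ib/2}e^{-4\pi i\la x}\widetilde G(x)\,dx .
\end{equation}
The function $R$ is entire and even. Solving~\eqref{eq:rec} for $J(\la+ib/2)$ continues $J$ upwards step by step, with poles only on $\Re\la=-\tau$. By~\eqref{eq:reflect}, the function $\check J$ satisfies~\eqref{eq:rec} with $-R$ in place of $R$. Adding the two equations gives $MF_\mu=E(\mu)F_\mu$. Finally, in the formula
$$
D_+F_\mu=R+E(\mu)\sh(2\pi b\la)J-D_-J+D_+\check J
$$
all the integrals on the right converge locally uniformly for $|\Im\la|<Q/4$ and $\mu\in\R$.
\end{proof}

\begin{prop}
\label{prop:asymp}
Let $I\subset\R_{>0}$ be a compact interval. There is an $\eps>0$ such that
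\begin{equation}
\label{eq:asymp}
F_\mu(\la)=e^{-\pi Q\la+4\pi i\tau\la}\Big(\kappa(\mu)e^{4\pi i\la\mu}+\kappa(-\mu)e^{-4\pi i\la\mu}+O(e^{-\eps\Re\la})\Big)
\end{equation}
as $\Re\la\to+\infty$, uniformly for $\mu\in I$ and $|\Im\la|\le b/2$. Here $\kappa(\mu)=s(c_b+2\mu)s(-2\tau-2\mu)$, and $|\kappa(\pm\mu)|^2=w(\mu)^{-1}$.
\end{prop}

\begin{proof}
Fix $0<\delta<\min(b,b^{-1})$ and $L>|\tau|+\max I$, and let $\Gamma$ be the contour
$$
\Im x=-Q/4-\delta-\max(0,|\Re x|-L).
$$
The only poles of $G$ between $\R$ and $\Gamma$ are $x=-\tau_+\mp\mu$, and by~\eqref{eq:s} their residues are $-\kappa(\pm\mu)/2\pi i$. By~\eqref{eq:K-asymp}, far from the origin in this region we have
$$
|e^{-4\pi i\la x}G(x)|\le C\exp\big(-(\pi Q-4\pi|\Im\la|)\,|\Re x|-4\pi(\Re\la-|\tau|)\,|\Im x|\big).
$$
For real $\la>|\tau|$ we may therefore move the contour in~\eqref{eq:F} to $\Gamma$, and the two residues give the main terms of~\eqref{eq:asymp}. The same bound holds along all of $\Gamma$. It shows that for $\Re\la\gg0$ and $|\Im\la|\le b/2$ the integral over $\Gamma$ is holomorphic in $\la$ and is $O(e^{-(\pi Q+4\pi\delta)\Re\la})$. The decomposition extends to such $\la$ by analytic continuation, which proves~\eqref{eq:asymp}. Lastly, $|\kappa(\mu)|^2=s(2\mu+c_b)/s(2\mu-c_b)=w(\mu)^{-1}$ by~\eqref{eq:s} and the two equations~\eqref{eq:func}.
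\end{proof}

\subsection{Symmetry and unitarity}

\begin{defn}
\label{def:domain}
Let $\Dc\subset\Hc$ be the space of even functions $u$, meromorphic in a neighborhood of the strip $|\Im\la|\le b/2$, such that
\begin{enumerate}
\item[(i)] $u$ and $D_+u$ have no poles with $-b/4\le\Im\la\le0$;
\item[(ii)] $u(\la)=O\big(|\la|^{-1}e^{-\pi Q|\Re\la|}\big)$ as $\Re\la\to\pm\infty$, uniformly for $|\Im\la|\le b/2$.
\end{enumerate}
\end{defn}

\begin{remark}
For $b<1$, condition~(i) simply says that $u$ is holomorphic for $|\Im\la|\le b/2$. For $b\ge1$ it allows poles that are cancelled by the coefficient of $D_+$. Such poles do occur: for $b=1$ and $\tau=0$ one finds $F_\mu(\la)=\sin(4\pi\la\mu)/\big(2\sh(2\pi\la)\sh(2\pi\mu)\big)$.
\end{remark}

\begin{prop}
\label{prop:sym}
The operator $M$ maps $\Dc$ to $\Hc$ and is symmetric on $\Dc$.
\end{prop}

\begin{proof}
Let $u,v\in\Dc$. By~\eqref{eq:reflect} we have $\sh(2\pi b\la)Mv(\la)=D_+v(\la)-D_+v(-\la)$. Hence $Mv$ is regular on $\R$ and obeys the bound~(ii) there, so $Mv\in\Hc$, and
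$$
\ha{u,Mv}_\Hc=4\int_\R\sh(2\pi b^{-1}\la)\,\overline{u(\bar\la)}\,D_+v(\la)\,d\la .
$$
For $-b/4\le\Im\la\le0$ the integrand is holomorphic and $O(|\la|^{-2})$. Moving the contour to $\la=y-ib/4$ gives
$$
\ha{u,Mv}_\Hc=4\int_\R\ch(2\pi b^{-1}y)\ch\big(2\pi b(y+\tau)\big)\,\overline{u(y+ib/4)}\,v(y+ib/4)\,dy,
$$
which is a Hermitian form.
\end{proof}

For $f\in\Hc$ with compact support in $\R_{>0}$, define
$$
Uf(\la)=\sqrt2\int_0^\infty F_\mu(\la)f(\mu)w(\mu)\,d\mu .
$$

\begin{prop}
\label{prop:U}
If $f\in C_c^\infty(\R_{>0})$, then $Uf\in\Dc$ and $MUf=U(Ef)$. The map $U$ extends to a unitary operator on $\Hc$, and $U^*=U$.
\end{prop}

\begin{proof}
Let $I\subset\R_{>0}$ be a compact interval, and $\Hc_I\subset\Hc$ the subspace of functions supported in $I$. For $f\in\Hc_I$ put
$$
f_\pm(\la)=\sqrt2\int_Ie^{\pm4\pi i\la\mu}\kappa(\pm\mu)f(\mu)w(\mu)\,d\mu .
$$
If $f$ is smooth on $\R_{>0}$, then $f_\pm$ decay faster than any power of $\la$ in horizontal strips, so $Uf$ satisfies~(ii) by Proposition~\ref{prop:asymp}. The rest of the first claim follows by integrating Proposition~\ref{prop:eigen} over $\mu$, since $b/4<Q/4$.

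For any $f\in\Hc_I$, the Plancherel theorem and $|\kappa|^2w=1$ give $\|f_\pm\|_{L^2(\R)}=\|f\|_\Hc$. As $\la\to+\infty$, the function $e^{-\pi Q\la}\sqrt{w(\la)}$ tends to $1$ exponentially fast. So by~\eqref{eq:asymp}, for $\la>0$ we have
\begin{equation}
\label{eq:split}
e^{-4\pi i\tau\la}\sqrt{w(\la)}\,Uf(\la)=f_+(\la)+f_-(\la)+\int_Ik(\la,\mu)f(\mu)\,d\mu
\end{equation}
with a kernel $k\in L^2(\R_{>0}\times I)$. In particular, the restriction $U_I\colon\Hc_I\to\Hc$ of $U$ is bounded.

By Proposition~\ref{prop:sym} and the first claim, $\ha{UEf,Ug}_\Hc=\ha{Uf,UEg}_\Hc$ for smooth $f,g\in\Hc_I$. Thus $U_I^*U_I$ commutes with multiplication by $E$. Since $E$ is injective on $I$, it commutes with multiplication by every continuous function on $I$. Hence $\|Uf\|_\Hc$ does not change when $f$ is replaced by $e^{-4\pi iN\mu}f$ with $N\in\R$.

This replacement turns $f_\pm(\la)$ into $f_\pm(\la\mp N)$. Let $N\to+\infty$, and consider the norms in $L^2(\R_{>0})$ of the three terms in~\eqref{eq:split}. The first tends to $\|f\|_\Hc$ and the second to $0$. The third tends to $0$ as well, because $k$ defines a compact operator and $e^{-4\pi iN\mu}f\to0$ weakly. Therefore $\|Uf\|_\Hc=\|f\|_\Hc$.

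As $I$ was arbitrary, $U$ extends to an isometry of $\Hc$. Its kernel is Hermitian by Proposition~\ref{prop:dual}, so $U^*=U$ and $UU^*=U^*U=1$.
\end{proof}

\section{Matrix coefficients of the element $S$}
\label{sec:mc}

In this section we compute $I_S\Psi_{\bs\mu}$, pair it with $\Psi_{\bs\la}$, and prove the main theorem. Rewriting~\eqref{eq:GG} in terms of $s$, we have for real $\la$ and $x$
\begin{align}
\label{eq:psi}
\psi_\la(x)&=\zeta^{-1}\rho^{-2}e^{-\pi i(x+c_b/2)^2}\int_\R e^{4\pi i\la r-\pi ir^2}K_{c_b/2+x}(r)\,dr,\\
\label{eq:psibar}
\overline{\psi_\la(x)}&=\zeta\rho^{2}e^{\pi i(x-c_b/2)^2}\int_\R e^{-4\pi i\la r+\pi ir^2}K_{c_b/2-x}(r)\,dr .
\end{align}
The right hand sides are holomorphic for $|\Im x|<Q/4$.

\begin{prop}
\label{prop:SPsi}
For $\bs\mu\in\R^2$ we have $\sigma_+\Psi_{\bs\mu}=e^{\pi i(\mu_1^2+\mu_2^2)}\Psi_{\bs\mu}$ and
\begin{equation}
\label{eq:SPsi}
I_S\Psi_{\bs\mu}(\bs x)=\rho^{-1}\,\delta(\ub x-\ub\mu)\,e^{\pi i((x-\tau)^2-2x^2-\mu^2)}K_{x-\tau+c_b-i0}(\mu).
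\end{equation}
\end{prop}

\begin{proof}
In the variables $r-x$ and $-r-x$, the Fourier transform of~\eqref{eq:GG} is a product of two integrals~\eqref{eq:FT-phi}. This gives
\begin{equation}
\label{eq:MB}
2\int_\R e^{-4\pi i\xi x}\psi_\mu(x)\,dx=\zeta^{-1}e^{\pi i(\xi^2+\mu^2)}K_{\xi+c_b}(\mu),\qquad -Q/4<\Im\xi<0 .
\end{equation}
Letting $\Im\xi\to0$ yields the Fourier transform of $\psi_\mu$ as a tempered distribution. Conjugating~\eqref{eq:MB} and replacing $\xi$ by $-\bar\xi$, we see that the same transform of $\overline{\psi_\mu}$ is $\zeta e^{-\pi i(\xi^2+\mu^2)}K_{\xi+c_b}(\mu)$. Since $p=(p_1-p_2)/2=\frac1{4\pi i}\frac\partial{\partial x}$, this means that
$$
e^{2\pi ip^2}\,\overline{\psi_\mu}=\zeta^2e^{-2\pi i\mu^2}\psi_\mu .
$$

Next, by~\eqref{eq:FT-K} the Schwartz function $K_{c_b/2+x}$ is the Fourier transform of $s(2x)K_{c_b/2-x}$. Moving the Fourier transform onto the Gaussian shows that the integral in~\eqref{eq:psi} is $e^{-\pi i/4}e^{4\pi i\la^2}s(2x)$ times the integral in~\eqref{eq:psibar}. By~\eqref{eq:phases} and the equality $\varphi(-2x)s(2x)=\rho e^{2\pi ix^2}$, we obtain
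$$
\varphi(-2x)\psi_\mu=\zeta^{-2}e^{4\pi i\mu^2}\,\overline{\psi_\mu}.
$$

We have $\sigma_+=e^{\pi i\ub p^2/2}e^{2\pi ip^2}\varphi(-2x)$, and $\ub p$ acts on $e^{\pi i\ub\mu\,\ub x}$ by $\ub\mu$. So the last two displays give the eigenvalue $e^{\pi i(\ub\mu^2/2+2\mu^2)}=e^{\pi i(\mu_1^2+\mu_2^2)}$. Formula~\eqref{eq:SPsi} now follows from~\eqref{eq:IS} and from~\eqref{eq:MB} at $\xi=x-\tau-i0$, because $\bs x\cdot\bs y=\ub x\,\ub y/2+2xy$ and $x_1x_2=\ub x^2/4-x^2$.
\end{proof}

\begin{prop}
\label{prop:mc}
For $\bs\la,\bs\mu\in\R^2$ the pairing~\eqref{eq:mc} exists, and $\Phi^\tau_{\bs\mu}(\bs\la)=e^{-\pi i\ub\la\,\ub\mu}F^\tau_\mu(\la)$.
\end{prop}

\begin{proof}
Multiply~\eqref{eq:SPsi} by $\overline{\Psi_{\bs\la}}$, using~\eqref{eq:psibar}. The delta function produces the factor $e^{-\pi i\ub\la\,\ub\mu}$. The terms quadratic in $x$ cancel, and the part of the integrand that depends on $x$ is
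$$
K_{c_b/2-x}(r)\cdot e^{-2\pi i\tau_+x}K_{x-\tau+c_b}(\mu).
$$
Let $-Q/8\le\Im x\le0$. By~\eqref{eq:K-bound}, the first factor is $O(e^{-\pi Q|r|/2})$ uniformly in $x$. The second is $O(e^{-\pi Q|x|/4})$ at infinity, and its only poles are $x=\tau\pm\mu$. So the pairing exists and is the integral over a contour passing below these poles. We may move this contour to $x=y-\tau_-/2$, $y\in\R$, and exchange the two integrations. The constant phases cancel by~\eqref{eq:phases}, and with $n=c_b-\tau_+/2$ we get
$$
\Phi^\tau_{\bs\mu}(\bs\la)=e^{-\pi i\ub\la\,\ub\mu}\int_\R e^{-4\pi i\la r}e^{\pi i(r^2-\mu^2)}B(r)\,dr,\qquad
B(r)=\int_\R e^{-2\pi i\tau_+y}K_{n-y}(r)K_{n+y}(\mu)\,dy .
$$

Put $\alpha=(\mu+r)/2$, $\beta=(\mu-r)/2$ and $\ell=\tau_+/2$. Regrouping the four factors $s$ gives
$$
K_{n-y}(r)K_{n+y}(\mu)=K_{n+\alpha}(y+\beta)K_{n-\alpha}(y-\beta).
$$
Since $\Im\ell=Q/8$ and $\Im n=3Q/8$, identity~\eqref{eq:conv} applies and yields
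$$
B(r)=K_{\tau_-}(2\alpha)\int_\R e^{4\pi i\beta y}K_{\ell-\alpha}(y+\ell)K_{\ell+\alpha}(y-\ell)\,dy .
$$
In this integrand the factors $s(-\alpha-y)$ and $s(\alpha+y)$ cancel, and the other two form $K_{\tau_+}(y-\alpha)$. By~\eqref{eq:FT-K} we conclude that
$$
B(r)=e^{4\pi i\alpha\beta}s(2\tau)K_{\tau_-}(2\alpha)K_{\tau_-}(2\beta)=e^{\pi i(\mu^2-r^2)}G(r).
$$
Comparison with~\eqref{eq:F} finishes the proof.
\end{proof}

Let $\Dc_0$ be the space of entire functions of $\ub\la$ that decay faster than any power in every horizontal strip. Write $e_j(\bs\mu)$ for the $j$-th elementary symmetric function of $e^{2\pi b\mu_1}$ and $e^{2\pi b\mu_2}$.

\begin{theorem}
\label{thm:main}
For all $b>0$ and $\tau\in\R$, the matrix coefficient~\eqref{eq:mc} is related to the Halln\"as--Ruijsenaars function by
$$
\mathrm P^\tau_{\bs\mu}(\bs\la)=\zeta\zeta_s^{-1}e^{2\pi i\tau^2}\Phi^\tau_{\bs\mu}(\bs\la).
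$$
Moreover, the following statements hold.
\begin{enumerate}
\item The operators $M_1^\tau$ and $M_2^\tau$, defined on the algebraic tensor product $\Dc_0\otimes\Dc$, are essentially self-adjoint in $L^2_{\mathrm{sym}}(\R^2,m(\bs\la)d\bs\la)$.
\item The function $\Phi^\tau_{\bs\mu}$ continues meromorphically in $\bs\la$, and $M^\tau_j\Phi^\tau_{\bs\mu}=e_j(\bs\mu)\Phi^\tau_{\bs\mu}$ for $j=1,2$.
\item The transform
$$
(\Mc f)(\bs\mu)=\int_{\R^2}\overline{\Phi^\tau_{\bs\mu}(\bs\la)}f(\bs\la)m(\bs\la)\,d\bs\la
$$
extends from compactly supported functions to a unitary automorphism of the space $L^2_{\mathrm{sym}}(\R^2,m(\bs\la)d\bs\la)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first formula follows from Proposition~\ref{prop:mc}, since $\rho=\zeta\zeta_s^{-1}$. The shift $T$ multiplies $e^{-\pi i\ub\la\,\ub\mu}$ by $e^{\pi b\ub\mu}$, while $e_1(\bs\mu)=e^{\pi b\ub\mu}E(\mu)$ and $e_2(\bs\mu)=e^{2\pi b\ub\mu}$. So Proposition~\ref{prop:eigen} gives~(2).

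Let $V$ be the unitary Fourier transform on $L^2(\R)$ with kernel $2^{-1/2}e^{-\pi i\ub\la\,\ub\mu}$. By Proposition~\ref{prop:U} the operator $V\otimes U$ is unitary. Its kernel with respect to $m(\bs\mu)d\bs\mu$ is $\Phi^\tau_{\bs\mu}(\bs\la)$, so its adjoint is $\Mc$. This proves~(3).

The operator $T$ preserves $\Dc_0$ and is symmetric on it by Cauchy's theorem. Together with Proposition~\ref{prop:sym}, this shows that $M_j^\tau$ is symmetric on $\Dc_0\otimes\Dc$. The space $\mathcal C=C_c^\infty(\R)\otimes C_c^\infty(\R_{>0})$ is a core for multiplication by the real continuous function $e_j$. By Proposition~\ref{prop:U}, the unitary operator $\Mc^*=V\otimes U$ maps $\mathcal C$ into $\Dc_0\otimes\Dc$, and $M_j^\tau\Mc^*=\Mc^*e_j$ on $\mathcal C$. Thus $M_j^\tau$ is a symmetric extension of an essentially self-adjoint operator, which proves~(1).
\end{proof}

\begin{remark}
The statement in~\cite{DKKSS} does not name a domain in~(1). The proof above shows that the closure of $M_j^\tau$ on our domain is $\Mc^*e_j\Mc$, which is the self-adjoint operator constructed there.
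\end{remark}

Propositions~\ref{prop:dual} and~\ref{prop:mc} also give the symmetries of~\cite[Corollary~5.3]{DKKSS}.

\begin{cor}
For real arguments, $\Phi^\tau_{\bs\mu}(\bs\la)$ is invariant under $\la_1\leftrightarrow\la_2$ and under $\mu_1\leftrightarrow\mu_2$, and
$$
\Phi^\tau_{\bs\mu}(\bs\la)=\Phi^{-\tau}_{\bs\la}(\bs\mu),\qquad
\overline{\Phi^\tau_{\bs\mu}(\bs\la)}=\Phi^{-\tau}_{\bs\mu}(-\la_2,-\la_1).
$$
\end{cor}

\appendix

\section{The quantum dilogarithm}
\label{sec:qdl}

This appendix lists the facts about special functions that we use. Apart from~\eqref{eq:conv}, which is proved below, they are standard formulas of~\cite[Appendix]{FKV01} rewritten in our notation; see also~\cite[Appendices~A and~C]{Rui11}.

\subsection{Basic properties}
The function
$$
\varphi(z)=\exp\left(\frac14\int_{\R+i0}\frac{e^{-2izy}}{\sh(by)\sh(b^{-1}y)}\frac{dy}y\right),\qquad|\Im z|<Q/2,
$$
extends meromorphically to the plane. Its poles are the points of $c_b+ib\Z_{\ge0}+ib^{-1}\Z_{\ge0}$, and its zeros are their negatives. It tends to $1$ as $z\to\infty$, uniformly in each closed subsector of the open left half-plane. We use the phases
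$$
\rho=\varphi(0)=e^{\pi i(b^2+b^{-2})/24},\qquad \zeta=e^{\pi i(1-4c_b^2)/12},\qquad \zeta_s=e^{\pi i(1-c_b^2)/6},
$$
which satisfy
\begin{equation}
\label{eq:phases}
\zeta=\rho\zeta_s=e^{\pi i/4}\rho^2,\qquad \zeta\rho\,e^{\pi ic_b^2/2}=1 .
\end{equation}
Define
\begin{equation}
\label{eq:sK}
s(z)=\rho^{-1}e^{-\pi iz^2/2}\varphi(z),\qquad
K_a(x)=s(a+x)s(a-x)=e^{-2\pi iax}\frac{\varphi(x+a)}{\varphi(x-a)} .
\end{equation}
The inversion, conjugation and residue formulas for $\varphi$, and its functional equations, become
\begin{gather}
\label{eq:s}
s(z)s(-z)=1,\qquad\overline{s(z)}=s(-\bar z),\qquad s(c_b+z)\sim\frac1{2\pi iz}\quad(z\to0),\\
\label{eq:func}
s(z-ib^{\pm1}/2)=2\ch(\pi b^{\pm1}z)\,s(z+ib^{\pm1}/2).
\end{gather}
In particular, $K_a$ is holomorphic for $|\Im x|<Q/2-\Im a$, and $\overline{K_a}=K_{-\bar a}$ on $\R$. Uniformly in closed subsectors of the right and the left half-plane respectively, we have at infinity
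\begin{equation}
\label{eq:K-asymp}
s(z)\sim\big(\rho e^{\pi iz^2/2}\big)^{\pm1},\qquad K_a(x)\sim e^{\pm2\pi iax}.
\end{equation}
It follows that if $x$ is real, $\Im a$ is bounded, and $a\pm x$ stay at a fixed positive distance from the poles of $s$, then
\begin{equation}
\label{eq:K-bound}
|K_a(x)|\le C\exp\big(-2\pi\Im a\cdot\max(|\Re a|,|x|)\big).
\end{equation}

\subsection{Integral identities}
We need the Fourier transform of the quantum dilogarithm and the integral analog of Ramanujan's ${}_1\psi_1$ sum. Both converge absolutely in the form
\begin{align}
\label{eq:FT-phi}
\int_\R\frac{e^{2\pi ixy}\,dx}{\varphi(x-c_b/2)}&=e^{\pi iy^2/2}s(y+c_b), && -Q/4<\Im y<0,\\
\label{eq:FT-K}
\int_\R e^{2\pi ixy}K_a(x)\,dx&=s(2a-c_b)K_{c_b-a}(y), && |\Im y|<\Im a<Q/2 .
\end{align}
Finally, let $\mu\in\R$ and $|\Im\la|<\Im a_j<Q/2$ for $j=1,2$. Then
\begin{multline}
\label{eq:conv}
\int_\R e^{-4\pi i\la x}K_{a_1}(x+\mu)K_{a_2}(x-\mu)\,dx\\
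=s(2a_1-c_b)s(2a_2-c_b)\int_\R e^{4\pi i\mu y}K_{c_b-a_1}(y+\la)K_{c_b-a_2}(y-\la)\,dy .
\end{multline}
Indeed, for real $\la$ the left hand side is the Fourier transform at $2\la$ of a product of two Schwartz functions. By~\eqref{eq:FT-K}, the right hand side is the convolution of their Fourier transforms, taken at the points $\la+y$ and $\la-y$. Both sides are holomorphic in $\la$ in the stated strip, so the identity holds there.

\end{document}
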